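\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ha{\mathbb{H}}
\newcommand\Sp{{\rm Sp}(1)}
\newcommand\ad{{\rm ad}}
\newcommand\sign{{\rm sign}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Almost non-negative curvature in dimension 7]{Almost non-negative curvature on highly connected manifolds in dimension 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

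A closed manifold is called \emph{almost non-negatively curved} when, for every $\epsilon>0$, it carries a metric of diameter at most $1$ and sectional curvature at least $-\epsilon$. We shall study which highly connected $7$-manifolds have this property. Throughout, $P$ shall denote a closed, smooth, $2$-connected $7$-manifold and $(G,b,\beta)$ its Wilkens triple. Thus $G=H^4(P;\Z)$, $b$ is the linking form and $\beta=\frac{p_1}{2}(P)$.

The manifolds $P$ were classified by Wilkens \cite{Wi}, Crowley \cite{Cr} and Crowley and Nordstr\"om \cite{CN}. One motive for completing the classification was the theorem of Grove and Ziller \cite{GZ} that every $S^3$-bundle over $S^4$ admits non-negative curvature, and with the list in hand one wishes to know how far along it this theorem extends. There is a conjectural limit. Bott's conjecture, taken over all fields and extended to almost non-negative curvature (see \cite{Gr}), predicts that the Betti numbers of the loop space grow at most polynomially. If $G$ is of odd order and not cyclic then they grow exponentially over some finite field \cite{BW}. The manifolds to consider are therefore those with $G$ cyclic. If $G\cong\Z$ then $P$ is homeomorphic to an $S^3$-bundle over $S^4$, so we take $G\cong \Z/n$.

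The linking form is called \emph{standard} if $b(\gamma,\gamma)=\pm1/n$ for some generator $\gamma$. By Kitchloo and Shankar \cite{KS} this happens precisely when $P$ is homotopy equivalent to an $S^3$-bundle over $S^4$. When $n=1$ the geometric question is settled: all homotopy $7$-spheres admit almost non-negative curvature by Searle and Wilhelm \cite{SW}, non-negative curvature by Goette, Kerin and Shankar \cite{GKS1}, and positive curvature according to a recent preprint of He, Liu and Yau \cite{HLY}. The six-parameter family of \cite{GKS1} also contains manifolds with non-standard linking form \cite{GKS2}, but only when $n$ has a repeated odd prime factor. In particular it misses the non-standard form on $\Z/5$, the example singled out in \cite{GKS2}. Goette, Kerin and Shankar conjectured there, as part of a more precise statement, that every $P$ with $G$ cyclic admits non-negative curvature. To our knowledge no $P$ with $n$ square-free and $b$ non-standard was known even to be almost non-negatively curved.

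We prove the analogue of their conjecture for almost non-negative curvature for all odd $n$ and most even $n$. There is no restriction on the linking form, the Pontryagin class or the smooth structure.

\begin{thm}\label{thma}
Let $P$ be a closed, smooth, $2$-connected $7$-manifold such that $H^4(P;\Z)$ is cyclic of finite order $n$.
\begin{enumerate}
\item If $n$ is odd, or more generally is divisible by neither $8$ nor $28$, then $P$ is almost non-negatively curved.
\item If $n$ is not divisible by $8$, then $P$ is homeomorphic to an almost non-negatively curved manifold.
\end{enumerate}
\end{thm}

\noindent
If Bott's conjecture holds in the form above, Theorem \ref{thma} gives the complete list of almost non-negatively curved $2$-connected $\Z/2$-homology $7$-spheres. It is a consequence of the following result, which applies to every $n$.

\begin{thm}\label{thmb}
Let $P$ be oriented, let $G\cong\Z/n$ and let $b(\gamma,\gamma)=u/n$ for a generator $\gamma$. Suppose that $u\equiv1$ modulo $\gcd(n,8)$. Then
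\begin{enumerate}
\item there is a homotopy sphere $\Sigma$, of order $1$ or $7$ in $\Theta_7$, such that $P\#\Sigma$ is almost non-negatively curved and is Seifert fibred, with generic fibre $\R P^3$, over a non-negatively curved $4$-orbifold;
\item $\Sigma$ may be taken to be the standard sphere, except possibly when $7$ divides $n$, $\beta\in 7G$ and $u$ is not a square modulo $7$.
\end{enumerate}
\end{thm}

\begin{Remark}
These theorems fall short of the conjecture of \cite{GKS2} in two ways. We do not obtain non-negative curvature. We also leave open the linking forms with $8\mid n$ and $u\equiv\pm3 \pmod 8$, the smooth structures excluded in Theorem \ref{thmb}(2), and the exotic smooth structures when $G\cong\Z$.
\end{Remark}

\begin{Remark}
The geometric ingredients are known. Grove and Ziller found almost free isometric actions of $SO(3)$ on $S^3$-bundles over $S^4$, and Fukaya and Yamaguchi \cite{FY} showed that shrinking the fibres of a sphere bundle preserves almost non-negative curvature. The manifolds of \cite{GKS1} fibre over the orbit spaces of these actions, and our step is to twist them along a fibre $\R P^3$. The twist allows the Euler number of the fibration to change sign, and this removes an obstruction coming from quadratic reciprocity (Lemma \ref{lemprime}). Orbifold methods for the Eells--Kuiper invariant of Seifert fibrations go back to Goette \cite{Go} and \cite{GKS1}. We need only the variation of this invariant, in which the Dedekind sums cancel.
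\end{Remark}

In Section \ref{secprelim} we recall the classification, give a way to compute the quadratic linking function from a framed $3$-sphere and review the bundles of Grove and Ziller. Section \ref{seccon} contains the construction and Section \ref{secinv} the calculation of its invariants. In Section \ref{secreal} we solve the resulting arithmetic problem and prove Theorems \ref{thma} and \ref{thmb}.

\section{Preliminaries}\label{secprelim}

\subsection{Quadratic linking functions and the classification}
We write $p$ for the spin characteristic class $\frac{p_1}{2}$. Let $P$ be oriented with $G$ finite. Then $P$ bounds a $3$-connected handlebody $L$. If $\lambda$ is the intersection form of $L$ then $\alpha=p(L)$ is characteristic for $\lambda$. The quadratic linking function and the Eells--Kuiper invariant of $P$, both with values in $\Q/\Z$, are
\[
q(x|_P)=\frac{\lambda^{-1}(x,x)+\lambda^{-1}(x,\alpha)}{2},\qquad
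s_1(P)=\frac{\lambda^{-1}(\alpha,\alpha)-\sign(L)}{224},
\]
where $x\in H^4(L)$. The function $q$ refines $b$, satisfies $q(\gamma)-q(-\gamma)=b(\gamma,\beta)$, and changes sign with the orientation.

\begin{Theorem}[Crowley \cite{Cr}]\label{thmclass}
Oriented $2$-connected rational homology $7$-spheres $P$ and $P'$ have isometric quadratic linking functions if and only if $P'\cong P\#\Sigma$ for a homotopy sphere $\Sigma$.
\end{Theorem}

\noindent
The sphere $\Sigma$ is determined by $s_1(P')-s_1(P)$, since $s_1$ is additive and maps $\Theta_7$ isomorphically onto $\frac1{28}\Z/\Z$ \cite{EK}.

\begin{Definition}
For $n\geq1$, $u$ odd and prime to $n$, and $v\equiv n\pmod 2$, let
\[
q_{n,u,v}:\Z/n\to\Q/\Z,\qquad i\mapsto \frac{ui^2+vi}{2n}.
\]
\end{Definition}

\noindent
This depends only on $u$ and $v$ modulo $2n$. If $\gamma$ generates $G\cong\Z/n$ and $u$ is any odd integer with $b(\gamma,\gamma)=u/n$, then $q(i\gamma)=iq(\gamma)+\binom i2u/n$. The equation $q(n\gamma)=0$ now shows that $q(i\gamma)=q_{n,u,v}(i)$ for some $v\equiv n \pmod 2$. Note that $b(\gamma,\beta)=v/n$.

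\subsection{Framed 3-spheres}
Let $U=S^3\times D^4$ be embedded in a $2$-connected rational homology sphere $P$. If $z$ generates $H^3(U;\Z)$ then its coboundary $\delta z$ spans $H^4(P,U;\Q)\cong\Q$. This group contains two other natural classes. One is the Poincar\'e dual $x_U$ of a parallel copy $S^3\times\{{\rm pt}\}$ of the core, pushed out of $U$. The other is the relative class $p(P,U)$, formed with the stable trivialization of $TP|_U$ which extends over $D^4\times D^4$.

\begin{Lemma}\label{lemframed}
Suppose that $x_U=\pm\ell\,\delta z$ and $p(P,U)=\pm\nu\,\delta z$, with $\ell,\nu\in\Q$ and $\ell\neq0$. Then for one orientation of $P$, determined by the first sign, there is $\gamma\in G$ with $b(\gamma,\gamma)=\ell$ and $q(\gamma)=(\ell+\nu)/2$.
\end{Lemma}

\begin{proof}
Let $P=\partial L$ and let $C$ be a $4$-chain in $L$ bounded by $S^3\times\{{\rm pt}\}\subset\partial U$. Choose $z$ so that $\delta z[C]=1$. Let $x\in H^4(L,U)$ be dual to the class of $C$ in $H_4(L,P-{\rm int}\,U)$. The restrictions of $x$ and $p(L,U)$ to $(P,U)$ are $\ell_0\delta z$ and $\nu_0\delta z$, where $\ell_0=\pm\ell$ and $\nu_0=\pm\nu$. So $x-\ell_0\delta z$ and $p(L,U)-\nu_0\delta z$ come from $H^4(L,P;\Q)$, and they map to $x$ and $\alpha$ in $H^4(L;\Q)$. Evaluating them on $C$ gives
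\[
\lambda^{-1}(x,x)=x[C]-\ell_0,\qquad \lambda^{-1}(x,\alpha)=p(L,U)[C]-\nu_0.
\]
Attach a $4$-handle to $L$ along $U$ and close up $C$ with a parallel copy of its core. The integers $x[C]$ and $p(L,U)[C]$ are the self-intersection number of this cycle and the value of $p$ on it, so they have the same parity. Hence $\gamma=x|_P$ satisfies $b(\gamma,\gamma)=-\ell_0$ and $q(\pm\gamma)=-(\ell_0\pm\nu_0)/2$. Reverse the orientation if $\ell_0=\ell$, and replace $\gamma$ by $-\gamma$ if necessary.
\end{proof}

\subsection{Equivariant bundles over $S^4$}
The group $\Sp$ of unit quaternions acts through $SO(3)$ on the sphere $S^4$ of traceless symmetric $3\times3$ matrices of norm one. The orbit space is an interval, the principal isotropy group is the quaternion group $Q_8$, and the singular isotropy groups are
\[
K_-=\{e^{\bi\theta}\}\cup\bj\{e^{\bi\theta}\},\qquad K_+=\{e^{\bj\theta}\}\cup\bi\{e^{\bj\theta}\}.
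\]
We write $S^4=S^4_-\cup S^4_+$, where $S^4_\pm=\Sp\times_{K_\pm}D^2$ is a disc bundle over $\R P^2$.

For $a\equiv1\pmod4$ the homomorphism $K_-\to\Sp$ given by $e^{\bi\theta}\mapsto e^{\bi a\theta}$ and $\bj\mapsto\bj$ is the identity on $Q_8$. Exchanging $\bi$ and $\bj$ gives a similar homomorphism on $K_+$ for each $a'\equiv 1 \pmod 4$. Together they define an equivariant principal $\Sp$-bundle over $S^4$, said to have slopes $(a,a')$ \cite[Proposition 1.6]{GZ}. We allow all odd slopes by changing their signs when necessary. Let $E_{a,a'}$ be the associated bundle with fibre $\Ha$.

Let $X$ be the Borel construction of $S^4$ and $X_\pm\simeq BK_\pm$ that of $S^4_\pm$. A class in $H^4(X)$ restricts to $\sigma t^2$ and $\sigma't^2$ on the classifying spaces of the circles in $K_-$ and $K_+$, where $t$ generates $H^2(BS^1)$. We call $(\sigma,\sigma')$ its coordinates. With a suitable orientation,
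\[
e(E_{a,a'})=p(E_{a,a'})=(a^2,a'^2).
\]
The class $c=e(E_{1,1})=(1,1)$ comes from a generator of $H^4(B\Sp)$. We put $y=e(E_{3,1})-c=(8,0)$. A circle in $\Sp$ has two fixed points on $S^4$, one on each singular orbit, with weights $2$ and $4$. By the localization formula $(\sigma,\sigma')$ takes the value $\pm(\sigma-\sigma')/8$ on $S^4\subset X$. Thus $y$ restricts to a generator of $H^4(S^4)$. It follows that $c$ and $y$ form a basis of $H^4(X;\Z)$ and that a class is determined by its coordinates.

Now choose odd integers $l_1,l_2,r_1,r_2$ such that
\begin{equation}\label{eqm}
m=\frac{l_1^2-l_2^2}{8}\neq0,\qquad m'=\frac{r_1^2-r_2^2}{8}\neq0.
\end{equation}
The slopes $(l_1,r_1)$ and $(l_2,r_2)$ define an equivariant principal bundle with group $\Sp\times\Sp={\rm Spin}(4)$. Let $\eta$ be the associated $\R^4$-bundle and $M=S(\eta)$ its sphere bundle. The two circles act on the fibres of $\eta$ with weights $l_1\pm l_2$ and $r_1\pm r_2$. Hence, writing $\ad$ for the adjoint representation,
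\begin{equation}\label{eqclasses}
\begin{gathered}
e(\eta)=(8m,8m'),\qquad p(\eta)=(l_1^2+l_2^2,\ r_1^2+r_2^2),\\
p(TS^4)=10c,\qquad p(\ad)=2c.
\end{gathered}
\end{equation}
By \eqref{eqm} the action of $\Sp$ on $M$ has finite isotropy groups. Since $Q_8$ acts on the fibre $\Ha$ by conjugation, $-1$ acts trivially on $M$ and the principal isotropy group is $\{\pm1\}$.

\begin{Theorem}[Grove and Ziller \cite{GZ}]\label{thmgz}
The manifold $M$ has an $\Sp$-invariant metric of non-negative sectional curvature.
\end{Theorem}

\noindent
Indeed, the principal bundle is a cohomogeneity one manifold with singular orbits of codimension two, so \cite[Theorem E]{GZ} applies to it, and O'Neill's formula then applies to $M$.

We let $O=M/\Sp$, a non-negatively curved $4$-orbifold, and we let $B$ be the Borel construction of $M$. The parts of $M$ and $B$ lying over $S^4_\pm$ are denoted $M_\pm$ and $B_\pm$. Classes and bundles keep their names when they are pulled back.

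\section{Construction of the manifolds $P_j$}\label{seccon}

\subsection{Twisting along an orbit}
Fix an odd integer $a$ prime to $m$ and an integer $k$. Put
\begin{equation}\label{eqsn}
s=a^2+32km,\qquad n=m-sm'.
\end{equation}
We assume that $n>0$. As $s$ is prime to $m$, it is prime to $n$.

Let $E$ be the pull-back of $E_{a,1}$ to $M$. Choose a principal orbit in the interior of $M_-$, with an invariant tubular neighbourhood $T=D^4\times\Sp/\{\pm1\}$. Then
\[
E|_T=D^4\times(\Sp\times_{\{\pm1\}}\Ha).
\]
Since $-1$ is central in $SO(4)$, every smooth map $\partial D^4\to SO(4)$ defines an equivariant automorphism of $E|_{\partial T}$. We may use it to cut and reglue $E$ along $\partial T$.

Let $\phi$ be a generator of $H^4_{\Sp}(T,\partial T)\cong H^4(D^4,\partial D^4)$; its sign will be fixed in Lemma \ref{lemorbit}. Regluing changes $e$ and $p$ by difference classes in this group. These are detected on the slice $D^4$, where they are the invariants of the bundle over $S^4$ with the given clutching function. Any two integers of the same parity occur as $e$ and $p$ of an $\R^4$-bundle over $S^4$. So for each $j\in\Z$ we obtain an equivariant $\R^4$-bundle $\xi_j$ over $M$, equal to $E$ outside $T$, with difference classes
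\begin{equation}\label{eqxi}
e(\xi_j)-e(E)=k\phi,\qquad p(\xi_j)-p(E)=(k+2j)\phi .
\end{equation}
We regard $\phi$ as an element of $H^4(B,B_+)$.

\begin{Lemma}
The action of $\Sp$ on the sphere bundle $S(\xi_j)$ is free.
\end{Lemma}

\begin{proof}
Over $T$ the only non-trivial isotropy element is $-1$, which acts antipodally on the fibres. Elsewhere $\xi_j=E$. The groups $Q_8$ and $K_+$ act freely on the unit spheres in the fibres of $E_{a,1}$. An element of $K_-$ fixes a unit vector only if it is an $a$th root of unity in the circle. These roots of unity act freely on the fibre of $M$, because $a$ is prime to $(l_1+l_2)(l_1-l_2)=8m$.
\end{proof}

\begin{Definition}
Let $P_j=S(\xi_j)/\Sp$.
\end{Definition}

\noindent
The space $S(\xi_j)$ is an iterated $S^3$-bundle over $S^4$, so $P_j$ is a closed $2$-connected $7$-manifold. The projection $P_j\to O$ is a Seifert fibration with generic fibre $\R P^3$. When $k=j=0$ it is one of the manifolds of \cite{GKS1}.

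\subsection{Curvature}

\begin{Proposition}\label{propcurv}
Every $P_j$ is almost non-negatively curved.
\end{Proposition}

\begin{proof}
Give $M$ the metric of Theorem \ref{thmgz} and choose an invariant metric connection on $\xi_j$. Consider the connection metric on $S(\xi_j)$ whose fibres are round spheres of radius $\epsilon$. It is $\Sp$-invariant and its diameter stays bounded as $\epsilon\to0$. By the computation of Fukaya and Yamaguchi \cite[Theorem 0.18]{FY}, its sectional curvature is bounded below by a quantity which tends to $0$ with $\epsilon$. Passing to the quotient by a free isometric action neither increases the diameter nor lowers the curvature bound.
\end{proof}

\section{Invariants of the manifolds $P_j$}\label{secinv}

\subsection{The class of an orbit}

\begin{Lemma}\label{lemorbit}
For one choice of its sign, $\phi=4my$ in $H^4(B,B_+;\Q)$.
\end{Lemma}

\begin{proof}
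By the Gysin sequence, $H^4(B,B_+;\Q)\cong H^4(X,X_+;\Q)$, and this group is spanned by $y$. Pull back to
\[
H^4(M,M_+;\Q)\cong H_3(M_-;\Q).
\]
Up to sign, $y$ becomes the class of a fibre of $M_-\to S^4_-$, which is non-zero since $S^4_-$ is rationally acyclic. The class $\phi$ becomes that of a principal orbit, which is half the class of any orbit map $\Sp\to M_-$.

Now $M_-$ retracts onto $\Sp\times_{K_-}S^3$, which is doubly covered by $N=(\Sp\times S^3)/S^1$. The circle acts on the two factors with weights $(1,1)$ and $(l_1+l_2,l_1-l_2)$. So in the fibration $\Sp\times S^3\to N\to BS^1$ the generators $z_1,z_2$ of $H^3$ of the fibre transgress, with suitable signs, to $t^2$ and $8mt^2$. Thus $H^3(N;\Q)$ is spanned by a class which restricts to $8mz_1-z_2$. In $H_3(N;\Q)$ the first factor is therefore $\pm8m$ times the second, and the lemma follows.
\end{proof}

\noindent
We fix this sign from now on. In coordinates $\phi=(32m,0)$, and \eqref{eqxi} gives rationally
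\begin{equation}\label{eqexi}
e(\xi_j)=(s,1),\qquad p(\xi_j)=(s+64mj,1).
\end{equation}
The stable tangent bundle of $P_j$ is the pull-back of $\tau_j=TS^4+\eta+\xi_j-\ad$. By \eqref{eqclasses} and \eqref{eqexi}, rationally
\begin{equation}\label{eqtau}
p(\tau_j)=(8+l_1^2+l_2^2+s+64mj,\ \ 9+r_1^2+r_2^2).
\end{equation}

\subsection{The quadratic linking function}

\begin{Proposition}\label{propq}
The group $H^4(P_j)$ is cyclic of order $n$. The $P_j$ may be oriented, compatibly outside the twisted region, so that their quadratic linking functions are isometric to $q_{n,s,v_j}$, where
\begin{equation}\label{eqv}
v_j=\frac{(8+l_1^2+l_2^2)-s(8+r_1^2+r_2^2)}{8}+8mj.
\end{equation}
\end{Proposition}

\begin{proof}
Identify $P_j$ up to homotopy with the Borel construction of $S(\xi_j)$, so that $P_j\to B\to X$ is a tower of $S^3$-bundles. By the Gysin sequences $H^4(P_j)$ is the quotient of $H^4(X)\cong\Z^2$ by $e(\eta)$ and a lift of $e(\xi_j)$. Here $e(\eta)=8m'c+(m-m')y$, while by \eqref{eqexi} the lift differs from $c+\frac{s-1}8y$ by a rational multiple of $e(\eta)$. The determinant of these two vectors is $\pm n$. So $H^4(P_j)$ has order $n$.

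Because the second slope of $E_{a,1}$ is $1$, the bundle $\xi_j|_{M_+}$ is $M_+\times\Ha$ with the diagonal action. The section $1$ identifies the part of $P_j$ over $S^4_+$ with $M_+$. Let $D$ be a small disc in the interior of $S^4_+$ and let $U=S^3\times D\subset M_+$ be its preimage. We have a map of pairs $(P_j,U)\to(X,D)$, and $H^4(X,D)=H^4(X)$. Trivialize $TS^4$, $\eta$, $E$ and $\ad$ over $D$, using the product structure for the last two. Since Lemma \ref{lemorbit} holds relative to $B_+$, equations \eqref{eqexi} and \eqref{eqtau} hold for the relative classes in $H^4(P_j,U;\Q)$. We make four observations in this group.

First, $\xi_j$ has a tautological unit section over $P_j$, which is constant on $U$. So $(s,1)=0$, and consequently
\[
(\sigma,\sigma')=\frac{\sigma-s\sigma'}{8}\,y .
\]

Secondly, $\eta$ has a tautological unit section, which has degree one on $U$. So $\pm\delta z=e(\eta)=ny$.

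Thirdly, the class $(0,8)=8c-y$ lifts to $H^4(X,X_-\sqcup D;\Q)$, and its restriction to $S^4$ is dual, up to sign, to a point of $S^4_+-D$. Its pull-back to $P_j$ is dual to the fibre of $M_+$ over that point. So $x_U=\pm(0,8)=\mp sy$.

Fourthly, over $M_+$ the stable isomorphism of $TP_j$ with $\tau_j$ is, up to homotopy, the sum of the usual isomorphism $TM\oplus\R\cong TS^4\oplus\eta$ and a constant isomorphism $\ad\oplus\R\cong\Ha$. Our trivialization over $U$ is thus the one which extends over $D(\eta)|_D=D^4\times D$. So $p(P_j,U)=p(\tau_j)=v_jy$.

We may now apply Lemma \ref{lemframed} with $\ell=s/n$ and $\nu=v_j/n$. The signs in the second and third observations are determined on $M_+$, so the resulting orientation of $M_+$ does not depend on $j$. We obtain $\gamma\in H^4(P_j)$ with $b(\gamma,\gamma)=s/n$ and $q(\gamma)=(s+v_j)/2n$. As $s$ is prime to $n$, the element $\gamma$ has order $n$ and so generates.
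\end{proof}

\subsection{The invariant $s_1$}
We shall use the signature and index theorems of Kawasaki \cite{Ka1,Ka2}. On a closed spin orbifold $Z$ they express the signature and the index of the Dirac operator as the integrals of the $\mathcal L$-form and the $\hat A$-form, plus one term for each component of the space of pairs $(w,[h])$, where $w\in Z$ and $[h]$ is a non-trivial conjugacy class in the local group at $w$. This term is the integral of the Atiyah--Singer fixed point form of $h$, divided by the order of the generic local group of the component.

\begin{Proposition}\label{props1}
There are signs $\varepsilon,\varepsilon'$ such that for all integers $j$ and $J$,
\[
s_1(P_{j+J})-s_1(P_j)=\varepsilon\,\frac{A_jJ-32mm'J^2}{112\,n}+\varepsilon'\,\frac{J}{16}\ \in\Q/\Z,
\]
where $A_j=(9+r_1^2+r_2^2)\,n-8m'v_j$.
\end{Proposition}

\begin{proof}
The quotient $W_j=D(\xi_j)/\Sp$ is a compact $8$-orbifold with boundary $P_j$ and singular set the zero section $O$. It is spin, because $D(\xi_j)$ is $2$-connected and $\Sp$ is simply connected. Glue $W_j$ to a handlebody along $P_j$ and apply Kawasaki's theorems. Since $\hat A_2+\mathcal L_2/224=p^2/224$ and the index is an integer,
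\[
s_1(P_j)=\frac{p^2[W_j]-\sign(W_j)}{224}+S_j .
\]
Here $p(W_j)$ is lifted to $H^4(W_j,P_j;\Q)$, and $S_j$ is the sum of the singular terms of the index and $\frac1{224}$ times those of the signature.

The functional $\Lambda(\sigma,\sigma')=\sigma'm-\sigma m'$ vanishes on $e(\eta)$, and so identifies $H^4(W_j;\Q)=H^4(B;\Q)$ with $\Q$. From \eqref{eqexi}, \eqref{eqtau} and \eqref{eqv} we find
\[
\Lambda(e(\xi_j))=n,\qquad\Lambda(\phi)=-32mm',\qquad\Lambda(p(W_j))=A_j.
\]
Moreover $A_{j+J}=A_j+2J\Lambda(\phi)$. The group $H^4(W_j,P_j;\Q)$ is spanned by the Thom class, and the lift of $p(W_j)$ is $A_j/n$ times this class. The Thom class has integral $\frac12$ over the generic fibre $D^4/\{\pm1\}$ of $W_j\to O$, and $\int_O\phi=\pm1$. Its square therefore evaluates to $\varepsilon n/2\Lambda(\phi)$, for a sign $\varepsilon$ independent of $j$. So $\sign(W_j)$ is independent of $j$, and
\[
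p^2[W_j]=\frac{\varepsilon A_j^2}{2n\Lambda(\phi)} .
\]
This gives the first term of the formula.

It remains to find the variation of $S_j$. The components with $h\neq-1$ lie over the non-principal orbits of $M$, which form a closed set disjoint from $T$. Over $M-T$ the orbifolds $W_j$ coincide, and so do their spin structures because $M-T$ is simply connected. These components therefore contribute a constant. For $h=-1$ there is a single component, namely $O$, with normal bundle $\xi_j$ and generic local group of order two. Its contribution to the signature is a fixed multiple of $\int_Oe(\xi_j)$, which is also constant. If $x_1,x_2$ are the formal roots of $\xi_j$, its contribution to the index is
\[
\pm\frac12\int_O\frac{\hat A(TO)}{4\cosh(x_1/2)\cosh(x_2/2)}={\rm const}\mp\frac1{32}\int_Op(\xi_j).
\]
The sign is determined over $M-T$. As $p(\xi_{j+J})-p(\xi_j)=2J\phi$, we obtain the second term.
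\end{proof}

\section{Realization of the invariants}\label{secreal}

\subsection{Realization up to homotopy spheres}
By \eqref{eqsn} the integer $s$ must be a square modulo $m$, while we wish to prescribe it modulo $n$. We achieve both by allowing $m$ to have either sign.

\begin{Lemma}\label{lemprime}
Let $\Delta$ be a positive integer, $N$ a positive multiple of $4\Delta$ and $\rho$ an integer prime to $N$. There are infinitely many integers $x\equiv\rho\pmod N$ such that $|x|$ is prime and $-\Delta$ is a non-zero square modulo $|x|$.
\end{Lemma}

\begin{proof}
By quadratic reciprocity, for primes $\pi$ not dividing $4\Delta$ the Legendre symbol $\left(\frac{-\Delta}{\pi}\right)$ is the value at $\pi$ of a character $\chi$ modulo $4\Delta$, and $\chi(-1)=-1$. Choose the sign for which $\chi(\pm\rho)=1$. By Dirichlet's theorem there are infinitely many primes $\pi\equiv\pm\rho\pmod N$, and we take $x=\pm\pi$.
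\end{proof}

Let $P$ be as in Theorem \ref{thmb}. We factor $n=gn_1$ as follows. If $7\mid n$, $\beta\in7G$ and $u$ is a square modulo $7$, then $g$ is the product of the $2$-primary and $7$-primary parts of $n$. Otherwise $g$ is the $2$-primary part. In both cases $n_1$ is prime to $2g$ and $u$ is a square modulo $g$. We may change the generator so that $u\equiv1\pmod g$, and then add a multiple of $n$ to $u$ so that
\[
u\equiv1\pmod{32g}.
\]
The quadratic linking function of $P$ is $q_{n,u,v}$, where $v\equiv g\pmod 2$ and where $7\mid v$ if $7\mid g$. We put
\[
d=\begin{cases}14&\text{if }7\nmid n_1,\\ 2&\text{if }7\mid n_1.\end{cases}
\]

\begin{Proposition}\label{propreal}
There are parameters $l_1,l_2,a,k$ which, with $r_1=1+2gd$ and $r_2=1-2gd$, satisfy the assumptions of Section \ref{seccon} and give the value $n$ in \eqref{eqsn}, and there is an integer $j_0$, such that $P_j$ has the quadratic linking function of $P$ for all $j\equiv j_0\pmod{n_1}$. Moreover $m'=gd$ and $g$ divides $m$.
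\end{Proposition}

\begin{proof}
Let $N=32dn$. The integer $1+4(v-g^2)$ is congruent to $1$ modulo $8$, and also modulo $7$ if $7\mid g$. Hence there is $\rho$ prime to $N$ with
\begin{equation}\label{eqrho}
\rho^2\equiv1+4(v-g^2)\pmod{8g}.
\end{equation}
Every prime factor of $N$ divides exactly one of $d$ and $n_1$, and $u$ is prime to $n_1$. So $n_1+du$ is prime to $N$. Applying Lemma \ref{lemprime} twice with $\Delta=dn_1$, we find $x_1,x_2$ such that $|x_1|$ and $|x_2|$ are distinct primes, $-dn_1$ is a non-zero square modulo both, and
\[
x_1\equiv\rho,\qquad x_1x_2\equiv n_1+du\pmod N .
\]
Define
\[
l_1=x_1+2gx_2,\qquad l_2=x_1-2gx_2,\qquad s=\frac{x_1x_2-n_1}{d}.
\]
Then $m=gx_1x_2$, $m'=gd$ and $m-sm'=n$. Also $s$ is an integer and $s\equiv u\pmod{32n}$.

In particular $s\equiv1\pmod{32g}$. Since $d^2s\equiv-dn_1\pmod{x_1x_2}$, the integer $s$ is a non-zero square modulo $|x_1|$ and $|x_2|$. It is therefore the square of a unit modulo $32m$. This gives an odd $a$ prime to $m$ and an integer $k$ with $s=a^2+32km$.

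Substituting in \eqref{eqv},
\[
v_j=\frac{x_1^2-1}{4}+g^2(x_2^2-sd^2)-\frac{5(s-1)}{4}+8mj .
\]
Modulo $2g$ the first term is $v-g^2$ by \eqref{eqrho}, the second is $g^2$ because $x_2^2-sd^2$ is odd, and the last two vanish. So $v_j\equiv v\pmod{2g}$ for every $j$. Since $8m$ is prime to $n_1$, there is $j_0$ such that $v_j\equiv v\pmod{n_1}$ whenever $j\equiv j_0\pmod{n_1}$. For these $j$ we have $q_{n,s,v_j}=q_{n,u,v}$, and we apply Proposition \ref{propq}.
\end{proof}

\subsection{Smooth realization}

\begin{proof}[Proof of Theorem \ref{thmb}]
Take the parameters of Proposition \ref{propreal}. By Theorem \ref{thmclass} there are homotopy spheres $\Sigma_i$, $i\in\Z$, with $P_{j_0+in_1}\cong P\#\Sigma_i$. All of these manifolds are Seifert fibred over $O$, and they are almost non-negatively curved by Proposition \ref{propcurv}. We determine which $\Sigma_i$ occur.

Apply Proposition \ref{props1} with $j=j_0$ and $J=in_1$. The quadratic term is
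\[
\frac{32mm'n_1^2i^2}{112\,n}=\frac{2nd}{7}\cdot\frac mg\, i^2,
\]
and this is an integer since $7$ divides $nd$. We also have $A_{j_0}=gA$, where
\[
A=(11+8g^2d^2)\,n_1-8dv_{j_0}.
\]
Therefore
\[
s_1(\Sigma_i)-s_1(\Sigma_0)=\varepsilon\, i\,\frac{A+7\varepsilon\varepsilon'n_1}{112}.
\]
The left hand side lies in $\frac1{28}\Z/\Z$, so $4$ divides $A+7\varepsilon\varepsilon'n_1$. But $A\equiv3n_1\pmod8$ and $n_1$ is odd. Hence $\varepsilon\varepsilon'=-1$, the integer $w=(A-7n_1)/4$ is odd, and
\[
s_1(\Sigma_i)-s_1(\Sigma_0)=\varepsilon\,\frac{iw}{28}.
\]
Thus the $2$-primary component of $\Sigma_i\in\Theta_7\cong\Z/4\oplus\Z/7$ takes every value. This proves (1).

If $7\nmid n_1$ then $d=14$ and $A\equiv11n_1\not\equiv0\pmod7$. If $7\mid n_1$ then $d=2$ and $A\equiv-16v\pmod7$, which is non-zero unless $\beta\in7G$. So $w$ is prime to $28$, and every homotopy sphere occurs among the $\Sigma_i$, unless $7\mid n_1$ and $\beta\in7G$. By the definition of $g$, this is exactly the case excluded in (2).
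\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}]
Reversing the orientation replaces $u$ by $-u$. So if $8\nmid n$, one orientation satisfies the hypothesis of Theorem \ref{thmb}. This proves (2), and it proves (1) when $7\nmid n$. In the remaining case of (1) we have $7\mid n$ and $4\nmid n$, and both orientations satisfy the hypothesis. Since $-1$ is not a square modulo $7$, we may choose the one for which $u$ is a square modulo $7$, and Theorem \ref{thmb}(2) applies.
\end{proof}

\subsection{The non-standard form on $\Z/5$}
We end with explicit parameters for the example of \cite{GKS2}.

\begin{Example}
Take $(l_1,l_2)=(3,5)$, $(r_1,r_2)=(3,1)$, $a=11$ and $k=2$. Then $m=-2$, $m'=1$, $s=-7$ and $n=5$. The manifolds $P_j$ have $H^4\cong\Z/5$ and $b(\gamma,\gamma)=3/5$. Neither $3$ nor $-3$ is a square modulo $5$. So the $P_j$ are almost non-negatively curved, and they are not homotopy equivalent to any $S^3$-bundle over $S^4$ or to any manifold of \cite{GKS1}. We do not know whether they admit non-negative curvature.
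\end{Example}

\begin{Remark}
In \eqref{eqsn} we always have $s\equiv1\pmod8$. The hypothesis on $u$ in Theorem \ref{thmb} therefore describes exactly the linking forms which this construction produces. The first one that it misses is the form $3/8$ on $\Z/8$.
\end{Remark}

\end{document}
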